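\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{expl}[thm]{Example}

\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\sO}{\mathcal O}
\newcommand{\Fr}{\mathsf F}
\newcommand{\Ve}{\mathsf V}
\newcommand{\sss}{\mathrm{ss}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Newton polygons of cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every characteristic $p\geq 5$, all thirteen symmetric Newton polygons of height ten, including the supersingular one, are realized by smooth cubic threefolds. This fails in characteristic two.
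\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In this paper we determine, for every prime $p\geq5$, the Newton polygons of the smooth cubic threefolds in characteristic $p$.

The Hodge numbers and Poincar\'e duality leave finitely many possibilities for the Newton polygon of a variety in a given family. The \emph{realization problem} asks which of them occur. It has been studied mostly for curves, and we refer to \cite{PriesSurvey} for a survey; genus four was completed in \cite{KHS} and \cite{Pries}. For hypersurfaces, the problem has been approached by computer, one prime at a time: see \cite{AKPW} for cubic fourfolds over $\F_2$, and \cite{BGHM}.

A smooth cubic threefold $X$ has $h^{3,0}=0$ and $h^{2,1}=5$. By its \emph{Newton polygon} we mean that of $H^3_{\mathrm{cris}}(X)(1)$, which is a symmetric polygon of height $10$ with slopes in $[0,1]$. We call $X$ \emph{supersingular} if all the slopes are $1/2$. The Fermat cubic is supersingular for $p\equiv2 \bmod 3$, and the Klein cubic is supersingular when $p$ is not a square modulo $11$ (cf.\ \cite{SK}, \cite{DLR}). Achter \cite{Achter} constructed the intermediate Jacobian over $\Z[1/2]$ and related the cyclic cubic threefolds to a unitary Shimura variety of signature $(1,4)$. Only some of the polygons appear on that Shimura variety, and for $p\equiv1\bmod 3$ the supersingular one is not among them.

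Our answer is given by the table in Theorem \ref{thm:main}, which is to be read as follows.
\begin{itemize}
\item A symmetric polygon $\xi$ is determined by its five smallest slopes, listed in the second column. The thirteen rows exhaust the symmetric polygons of height $10$.
\item The number $c(\xi)=\sum_{i=1}^5\lceil\xi(i)\rceil$ is the codimension of the Newton stratum of $\xi$ in the moduli space $\mathcal A_5$ of principally polarized abelian fivefolds. It increases strictly when $\xi$ goes up.
\item The \emph{closed stratum} of $\xi$ consists of the smooth cubics whose polygon lies on or above $\xi$. The last column gives its expected dimension $10-c(\xi)$ in the ten-dimensional moduli space of cubic threefolds.
\item The $a$-number is defined in \S\ref{sect:group}. \emph{Superspecial} means that the $a$-number is $5$, and this implies supersingular.
\end{itemize}

\begin{thm}[Realization]\label{thm:main}
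Let $p\geq5$. Each polygon $\xi$ below is the Newton polygon of a smooth cubic threefold over $\overline\F_p$. More precisely:
\begin{itemize}
\item[$(i)$] superspecial smooth cubic threefolds exist over $\overline\F_p$;
\item[$(ii)$] each of them lies on an irreducible component of dimension $10-c(\xi)$ of the closed stratum of $\xi$, whose general member has Newton polygon $\xi$ and $a$-number at most $1$.
\end{itemize}
\begin{center}\upshape
\begin{tabular}{|c|l|c|c|}
\hline
$p$-rank & five smallest slopes of $\xi$ & $c(\xi)$ & dimension\\
\hline
5 & $0,\ 0,\ 0,\ 0,\ 0$ & 0 & 10\\
\hline
4 & $0,\ 0,\ 0,\ 0,\ 1/2$ & 1 & 9\\
\hline
3 & $0,\ 0,\ 0,\ 1/2,\ 1/2$ & 2 & 8\\
\hline
2 & $0,\ 0,\ 1/3,\ 1/3,\ 1/3$ & 3 & 7\\
  & $0,\ 0,\ 1/2,\ 1/2,\ 1/2$ & 4 & 6\\
\hline
1 & $0,\ 1/4,\ 1/4,\ 1/4,\ 1/4$ & 4 & 6\\
  & $0,\ 1/3,\ 1/3,\ 1/3,\ 1/2$ & 5 & 5\\
  & $0,\ 1/2,\ 1/2,\ 1/2,\ 1/2$ & 6 & 4\\
\hline
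0 & $1/5,\ 1/5,\ 1/5,\ 1/5,\ 1/5$ & 5 & 5\\
  & $1/4,\ 1/4,\ 1/4,\ 1/4,\ 1/2$ & 6 & 4\\
  & $1/3,\ 1/3,\ 1/3,\ 1/2,\ 1/2$ & 7 & 3\\
  & $2/5,\ 2/5,\ 2/5,\ 2/5,\ 2/5$ & 8 & 2\\
  & $1/2,\ 1/2,\ 1/2,\ 1/2,\ 1/2$ & 9 & 1\\
\hline
\end{tabular}
\end{center}
\end{thm}

Some restriction on $p$ is necessary.

\begin{thm}\label{thm:two}
No smooth cubic threefold over $\overline\F_2$ has slopes $1/5$ and $4/5$.
\end{thm}

We do not determine the complete list for $p=2$, and we do not know whether all thirteen polygons occur for $p=3$.

Here is the plan. In \S\ref{sect:group} we attach a $p$-divisible group to a cubic threefold and compute the differential of the resulting period map. In \S\ref{sect:superspecial} we find superspecial cubics among those with many automorphisms. At a superspecial point, every isotropic flag in a certain hermitian space over $\F_{p^2}$ determines a smooth branch of the supersingular locus of $\mathcal A_5$. The main point, proved in \S\ref{sect:flag}, is that the smoothness of the cubic alone forces one of these branches to be in general position with respect to the period map. In \S\ref{sect:deform} we move along that branch to a point of $a$-number one, where a theorem of Oort describes all the Newton strata. Theorem \ref{thm:two} is proved in \S\ref{sect:two}.

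We write $k=\overline\F_p$, $W=W(k)$, and $\sigma$ for the Frobenius of $W$. Except in \S\ref{sect:two}, we assume $p\geq5$.

\section{The $p$-divisible group of a cubic threefold}\label{sect:group}

Let $E$ be a five-dimensional vector space over $k$, and let $U\subset\Sym^3E^\vee$ be the open set of cubic forms $f$ defining a smooth hypersurface $X\subset\P(E)=\P^4$. Let $\tilde f$ be the symmetric trilinear form with $\tilde f(a,a,a)=f(a)$, and define
\[
\mu:\Sym^2E\to E^\vee,\qquad \mu(ab)=\tilde f(a,b,\cdot).
\]
Since $p\geq5$, smoothness means that
\begin{equation}\label{eqn:smooth}
\mu(a^2)\neq0\quad\text{for all }a\neq0 .
\end{equation}

The Hodge cohomology of the universal family over $U$ is locally free, and its Hodge spectral sequence degenerates \cite{Deligne}. Its third crystalline cohomology is a locally free crystal of rank $10$, with a perfect alternating pairing and a Frobenius $\Phi$. Put $M=H^3_{\mathrm{cris}}(X/W)$. By the theorem of Mazur and Ogus \cite[8.26]{BO}, the step $\mathrm{Fil}^i$ of the Hodge filtration of $M/pM$ is the image of $\Phi^{-1}(p^iM)$. As $\mathrm{Fil}^1=M/pM$, the map $\Phi$ is divisible by $p$ at each closed point, hence on the reduced scheme $U$.

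The operator $\Fr=\Phi/p$ and its adjoint $\Ve$ make our crystal a Dieudonn\'e crystal. Over a smooth $k$-scheme, Dieudonn\'e crystals are equivalent to $p$-divisible groups \cite{deJong}. We thus get a principally quasi-polarized $p$-divisible group on $U$. Its fibre $G$ at $f$ has covariant Dieudonn\'e module $M$, and
\[
\Ve M/pM=H^1(X,\Omega^2_X),\qquad \langle\Fr x,y\rangle=\langle x,\Ve y\rangle^\sigma .
\]
The Newton polygon of $X$ is that of $G$. The \emph{$a$-number} of $X$ is $\dim M/(\Fr M+\Ve M)$, so that $X$ is superspecial exactly when $\Fr M=\Ve M$.

Let $D$ be the spectrum of the universal deformation ring in characteristic $p$ of $G$ with its quasi-polarization. This is a power series ring in $15$ variables. Let $\widehat U$ be the spectrum of the completed local ring of $U$ at $f$. We have a period map
\[
\rho:\widehat U\to D .
\]
Denote by $U_\xi\subset U$ and $D_\xi\subset D$ the reduced closed subschemes where the polygon lies on or above $\xi$, and by $\sss$ the supersingular polygon. We shall use the following two results.

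\begin{thm}[Li--Oort \cite{LO}, Oort {\cite[Theorem 3.4]{Oort}}]\label{thm:Oort}
\leavevmode
\begin{itemize}
\item[$(i)$] The supersingular locus of $\mathcal A_5$ has dimension $6$.
\item[$(ii)$] For a supersingular principally quasi-polarized $p$-divisible group of height $10$ and $a$-number $1$, each $D_\xi$ is regular, of codimension $c(\xi)$ in $D$.
\end{itemize}
\end{thm}

By Grothendieck--Messing theory, the tangent space of $D$ is the space of symmetric bilinear forms on $\Ve M/pM$. Over the complex numbers the next lemma is classical \cite{CG}. We check that it holds over $k$.

\begin{lemma}\label{lemma:differential}
There is an isomorphism $\Ve M/pM\simeq E^\vee$, equivariant for the stabilizer of $f$ in $\SL(E)$, under which the image of $d\rho$ is $\ker\mu\subset\Sym^2E$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in H^1(T_X(-3))$ be the class of the sequence
\[
0\to T_X\to T_{\P^4}|_X\to\sO_X(3)\to0 .
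\]
We identify $\Omega^3_X$ with $\sO_X(-2)$ and $\Omega^2_X$ with $T_X(-2)$. For a quintic form $P$, put
\[
\tau(P)=P\varepsilon^3\in H^3\big(\Lambda^3T_X(-4)\big)=H^3(\Omega^3_X)=k .
\]
The partial derivatives of $f$ lift to $T_{\P^4}(-1)|_X$, so they kill $\varepsilon$. Therefore $\tau$ factors through the degree five part of the Jacobian ring $R$ of $f$.

We claim that $\tau\neq0$. The class $\varepsilon^3$ is, up to sign, the image of $1$ under the successive connecting maps of
\[
0\to\Lambda^iT_X(-3i)\to\Lambda^iT_{\P^4}(-3i)|_X\to\Lambda^{i-1}T_X(3-3i)\to0,\qquad i=1,2,3 .
\]
By Bott's formula, the groups $H^{i-1}(\Omega_{\P^4}^{4-i}(5-3i))$ and $H^i(\Omega_{\P^4}^{4-i}(2-3i))$ vanish for these $i$. So the middle term has no $H^{i-1}$, and the connecting maps are injective. Hence $\varepsilon^3\neq0$, and the claim follows from Serre duality.

The ring $R$ is an artinian complete intersection with socle in degree five, so $\tau$ induces perfect pairings $R_i\times R_{5-i}\to k$. In particular the map $l\mapsto l\varepsilon$ from $E^\vee$ to $H^1(\Omega^2_X)$ is injective. Both spaces have dimension five, and this is the required isomorphism.

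For $g\in\Sym^3E^\vee$, the form $d\rho(g)$ is given by the graded Gauss--Manin connection, which is the cup product with the Kodaira--Spencer class $\pm g\varepsilon$ \cite[\S1.4]{Katz}. It is thus $(l,m)\mapsto\pm\tau(glm)$. Consequently the image of $d\rho$ is $R_2^\vee$. This is the annihilator of the partial derivatives of $f$, that is, $\ker\mu$.
\end{proof}

By duality, we identify $M/\Ve M$ with $E$ from now on.

\section{Superspecial cubic threefolds}\label{sect:superspecial}

We prove Theorem \ref{thm:main}$(i)$. If a subgroup of $\SL(E)$ of order prime to $p$ fixes $f$, then by Lemma \ref{lemma:differential} its representation on $M/pM$ is $E\oplus E^\vee$. We use this to cut $M$ into summands of rank two.

\medskip
\noindent\textbf{Case I.} $p\equiv2\bmod3$.

Take the Fermat cubic, with the group of diagonal matrices of determinant $1$ whose entries are cube roots of unity. The ten characters occurring in $E\oplus E^\vee$ are distinct, and $\Fr$ sends the eigenline of a character $\chi$ into that of $\chi^p=\chi^{-1}$. Modulo $p$, it kills the five lines spanning $\Ve M/pM=E^\vee$, and it sends the other five into these. Hence $\Fr M\subset\Ve M$, and $X$ is superspecial.

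\medskip
\noindent\textbf{Case II.} $p=6m+1$.

Fix a primitive cube root of unity $\omega\in\F_p$ and coordinates $x_1,x_2,x_3,y,z$. Put $l_i=\omega^iy+\omega^{2i}z$, so that $l_1l_2l_3=y^3+z^3$. For distinct $u,v\in k\setminus\{0,1\}$, set
\[
g=\frac{v-1}{u-v}\,(y^3+uz^3),\qquad g'=g+l_1l_2l_3=\frac{u-1}{u-v}\,(y^3+vz^3),
\]
and consider
\begin{equation}\label{eqn:family}
f=l_1x_1^2+l_2x_2^2+l_3x_3^2+2x_1x_2x_3+g .
\end{equation}
The form $l_1l_2l_3\,gg'$ has no multiple factor. The cubic $f$ is fixed by the group $K\simeq(\Z/2)^2$ of even sign changes of the $x_i$, and by the substitution
\[
\gamma:\quad x_i\mapsto x_{i+1},\quad y\mapsto\omega y,\quad z\mapsto\omega^2z .
\]
These generate a copy of $\mathfrak A_4$ in $\SL(E)$. Over the complex numbers, Hartlieb \cite{Hartlieb} showed that the cubics with this symmetry give a special subvariety of $\mathcal A_5$. We need only the following point count, in the manner of Carlitz \cite{Carlitz}.

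\begin{lemma}\label{lemma:count}
The cubic \eqref{eqn:family} is smooth. Its slopes are the union of those of the genus two curve $C_0:w^2=gg'$ and of the three genus one curves $C_i:w^2=-l_ig'$.
\end{lemma}

\begin{proof}
At a singular point we have
\[
l_1x_1+x_2x_3=l_2x_2+x_3x_1=l_3x_3+x_1x_2=0,\qquad \sum x_i^2\,dl_i+dg=0 .
\]
If all $x_i$ vanish, then $(y,z)\neq0$ and $dg=0$, which is impossible. If none vanishes, then $x_1^2=l_2l_3$, $x_2^2=l_3l_1$ and $x_3^2=l_1l_2$. So $(y,z)\neq0$ and $dg'=0$, which is again impossible. In the remaining case exactly one $x_i$ is nonzero, and $l_i=0$. Then $g=f=0$, so $y=z=0$ and $x_i^2\,dl_i=0$, a contradiction.

Let $\F_q$ contain $u$ and $v$, and let $\psi$ be its quadratic character. Fix a nonzero $(y,z)\in\F_q^2$. At most one $l_i$ vanishes there, and we renumber so that $l_2l_3\neq0$. Given $x_1$, put $d=x_1^2-l_2l_3$ and $r=-l_1x_1^2-g$. The equation $f=0$ reads
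\[
(l_2x_2+x_1x_3)^2-dx_3^2=l_2r .
\]
Its number of solutions $(x_2,x_3)$ is
\[
q-\psi(d)+q\,\psi(d)\mathbf 1_{r=0}+q\,\psi(l_2r)\mathbf 1_{d=0}.
\]
We sum over $x_1$, noting that $\sum\psi(d)=-1$. There are $1+\psi(l_2l_3)$ values with $d=0$, and for these $r=-g'$. If $l_1\neq0$, there are $1+\psi(-l_1g)$ values with $r=0$, and for these $d=-g'/l_1$. The total is then
\[
q^2+1+q\Big(\psi(gg')+\sum_{i=1}^3\psi(-l_ig')\Big).
\]
If $l_1=0$, then $r$ never vanishes and $g=g'\neq0$, so the total is smaller than this expression by $q$. That happens at three points of $\P^1(\F_q)$. On the other hand, the triangle $X\cap\{y=z=0\}$ has $3q$ points. Hence
\[
\#X(\F_q)-\#\P^3(\F_q)=q\sum_{i=0}^3\big(\#C_i(\F_q)-q-1\big).
\]
This holds over every extension of $\F_q$. The Frobenius eigenvalues on $H^3(X)(1)$ are therefore those on $\bigoplus H^1(C_i)$.
\end{proof}

The curves $C_0$ form one of the families of Ibukiyama, Katsura and Oort \cite{IKO}. We redo the short computation, because we must also arrange that $u\neq1$.

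\begin{lemma}\label{lemma:parameters}
One can choose $u$ and $v$ so that $C_0,\dots,C_3$ are all supersingular.
\end{lemma}

\begin{proof}
The curves $C_1,C_2,C_3$ are isomorphic to $w^2=(y+1)(y^3+v)$. The Hasse invariant of this curve is the coefficient of $y^{6m}$ in $(y+1)^{3m}(y^3+v)^{3m}$:
\[
P(v)=\sum_{j=m}^{2m}\binom{3m}{j}\binom{3m}{6m-3j}v^{3m-j}.
\]
All $m+1$ coefficients are nonzero, so $P$ has a root $v\neq0$. Moreover $P(1)$ is the coefficient of $y^{p-1}$ in $(y+1)^{p-1}(y^2-y+1)^{3m}$. Since $(y+1)^{p-1}=\sum_{i<p}(-y)^i$, it equals $3^{3m}$. Hence $v\neq1$.

The curve $C_0$ is isomorphic to $w^2=(y^3+1)(y^3+s)$ with $s=u/v$. Its Cartier--Manin matrix is diagonal, with entries $s^mQ(s)$ and $Q(s)$, where
\[
Q(s)=\sum_{j=0}^{2m}\binom{3m}{j}\binom{3m}{2m-j}s^j .
\]
So $C_0$ is supersingular if $Q(s)=0$. We have $Q(0)\neq0$ and $Q(1)=\binom{6m}{2m}\neq0$, and $Q$ is palindromic. If it had only one root, it would be a multiple of $(s+1)^{2m}$. Comparing the first two coefficients would give $6m^2/(m+1)=2m$ in $\F_p$, so $p$ would divide $2m-1$, which is absurd. Thus $Q$ has a root $s\neq1/v$, and we take $u=sv$.
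\end{proof}

With this choice $X$ is supersingular. The three nontrivial characters of $K$ give three summands of $M$ of rank two. The invariant part $M^K$ splits into two eigenspaces of $\gamma$, each of rank two. All the eigenvalues involved lie in $\Z_p$, so the five summands are Dieudonn\'e submodules. A Dieudonn\'e module $N$ of rank two and slope $1/2$ satisfies $\Fr N=\Ve N$. Therefore $X$ is superspecial, and Theorem \ref{thm:main}$(i)$ is proved.

\begin{expl}
For $p=7$ we find $P(v)=3v(v+1)$ and $Q(s)=3(s^2+3s+1)$. If $u\in\F_{49}$ is a root of $u^2-3u+1$, the cubic
\[
l_1x_1^2+l_2x_2^2+l_3x_3^2+2x_1x_2x_3=\frac{2}{u+1}\,(y^3+uz^3)
\]
is smooth and superspecial.
\end{expl}

\section{The choice of a flag}\label{sect:flag}

In this section $f\in U$ is arbitrary. We fix an $\F_{p^2}$-structure $E_0\subset E$ and a nondegenerate hermitian form $h$ on $E_0$; no compatibility with $f$ is assumed. We extend $h$ to $E$, linearly in the first variable and $p$-linearly in the second. Vectors and subspaces defined over $\F_{p^2}$ are called \emph{rational}, and we write $\bar s=s^p$ for $s\in\F_{p^2}$. A basis $e_1,\dots,e_5$ of $E_0$ is \emph{hyperbolic} if $h(e_i,e_j)$ is $1$ for $i+j=6$ and $0$ otherwise.

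\begin{prop}\label{prop:flag}
There is a hyperbolic basis such that the four vectors
\[
\mu(e_1^2),\quad\mu(e_1e_2),\quad\mu(e_2^2),\quad\mu(e_1e_3)
\]
form a basis of $E^\vee$ together with $\mu(e_2e_3)$, and also together with $\mu(e_1e_4)$.
\end{prop}

We begin with two consequences of smoothness. For $a\in E$, let $\mu_a:E\to E^\vee$ be the map $b\mapsto\mu(ab)$. Put $\He(a)=\det\mu_a$ and
\[
\delta(a,b,c)=\det\big(\mu(a^2),\mu(ab),\mu(b^2),\mu(ac),\mu(bc)\big).
\]
The Hessian $\He$ is a quintic form, and $\delta$ has degrees $4,4,1$ in $a,b,c$. A change of the triple $(a,b,c)$ by a constant matrix preserving the flag $\langle a,b\rangle\subset\langle a,b,c\rangle$ multiplies $\delta$ by a nonzero constant.

\begin{lemma}\label{lemma:nonzero}
The polynomials $\He$ and $\delta$ are nonzero.
\end{lemma}

\begin{proof}
By \eqref{eqn:smooth}, the map $a\mapsto\mu(a^2)$ is finite of degree $2^5$. It is therefore separable, and $\He\neq0$.

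Again by \eqref{eqn:smooth}, the closed set
\[
I=\{([a],[b]) : \mu(ab)=0\}\subset\P^4\times\P^4
\]
misses the diagonal. Every subvariety of dimension at least $4$ meets the diagonal, so $\dim I\leq3$. It follows that the points $[a]$ with $\dim\ker\mu_a\geq2$ form a set of dimension at most $2$, which a general line avoids. Next, for a two-dimensional subspace $L\subset E$, each element of $\Sym^2L$ is a product. So if $\mu$ is not injective on $\Sym^2L$, then $L$ is spanned by a pair belonging to $I$. A general $L$ is not of this kind.

Take a general $L=\langle a,b\rangle$ with $\He(a)\neq0$, and put $\phi=\mu_a^{-1}\mu_b$. The space
\[
N=\langle a,\phi a,\phi^2a\rangle=\mu_a^{-1}\mu(\Sym^2L)
\]
has dimension three, and
\[
\delta(a,b,c)=\He(a)\det(a,\phi a,\phi^2a,c,\phi c).
\]
Suppose that this vanishes for all $c$. Then $\phi c\in N+kc$ for every $c\notin N$. Applying this to $c$ and $c+n$, with $n\in N$, we see that $\phi N\subset N+kc$ for all such $c$, hence $\phi N\subset N$. Then $\phi$ acts on $E/N$ by a scalar $\lambda$, and $\mu_{b-\lambda a}$ has rank at most $3$. This contradicts the choice of $L$.
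\end{proof}

Call $L$ \emph{good} if it is a rational totally isotropic subspace of dimension two, and $\delta$ does not vanish on the flag $L\subset L^\perp$.

\begin{lemma}\label{lemma:good}
Good subspaces exist.
\end{lemma}

\begin{proof}
Fix a hyperbolic basis $u_1,\dots,u_5$ and a nonzero $\theta\in\F_{p^2}$ with $\bar\theta=-\theta$. For $r,s,t\in\F_{p^2}$ and $x,y\in\F_p$, put
\begin{align*}
a&=u_1+ru_3+tu_4+(\theta x-r\bar r/2)\,u_5,\\
b&=u_2+su_3+(\theta y-s\bar s/2)\,u_4-(\bar t+s\bar r)\,u_5,\\
c&=u_3-\bar su_4-\bar ru_5 .
\end{align*}
Then $\langle a,b\rangle$ is totally isotropic, with orthogonal $\langle a,b,c\rangle$.

Now regard $r,\bar r,s,\bar s,t,\bar t,x,y$ as eight independent variables over $k$. The same formulas parametrize the open cell of the variety of flags of dimensions $(2,3)$ in $E$. By Lemma \ref{lemma:nonzero}, $\delta(a,b,c)$ is a nonzero polynomial in these variables.

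Its degree in each variable is at most $4$. Indeed, fix seven of them and call the last one $z$. Then
\[
(a,b,c)=(a_0+\lambda_1zw,\ b_0+\lambda_2zw,\ c_0+\lambda_3zw)
\]
for a single vector $w$ and scalars $\lambda_i$. After a constant change of basis preserving the flag, at most one $\lambda_i$ is nonzero, and the bound follows.

Since $4\leq p-1$, substituting $\bar r=r^p$, $\bar s=s^p$, $\bar t=t^p$ keeps distinct monomials distinct. The result is a nonzero polynomial of degree less than $p^2$ in each of $r,s,t$, and less than $p$ in each of $x,y$. It takes a nonzero value on $\F_{p^2}^3\times\F_p^2$.
\end{proof}

\begin{lemma}\label{lemma:Hessian}
There is a good subspace on which $\He$ does not vanish identically.
\end{lemma}

\begin{proof}
Start from a good subspace $L$. The $p^2+1$ rational points $[a]$ of $\P(L)$ give distinct hyperplanes $a^\perp$, and $\He$ vanishes on at most five hyperplanes. Choose $a$ with $\He|_{a^\perp}\neq0$, and write $a^\perp=ka\oplus N$ with $N$ rational. Let $H(b)$ be a nonzero coefficient of $\He(za+b)$, viewed as a polynomial in $z$, where $b\in N$. It is a form of degree at most $5$ on $N$.

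The hermitian curve $C=\{h(b,b)=0\}\subset\P(N)$ is irreducible of degree $p+1\geq6$, and has $p^3+1$ rational points. In particular $H$ does not vanish on $C$. Write $L=\langle a,b_0\rangle$ with $[b_0]\in C$. Choose $n,n'\in N$ with $n\notin kb_0$, $h(n,b_0)=0$ and $h(n',b_0)=1$, and set
\[
c(b)=h(n',b)\,n-h(n,b)\,n' .
\]
This is homogeneous of degree $p$ in $b$. It satisfies $h(c(b),b)=0$ and $c(b_0)=n$. Thus $\delta(a,b,c(b))$ is a form of degree $p+4$ which is nonzero at $b_0$.

By B\'ezout's theorem, $H(b)\,\delta(a,b,c(b))$ has at most $(p+9)(p+1)$ zeros on $C$. For $p\geq5$ this is less than $p^3+1$. If $[b]$ is a rational point of $C$ which is not one of these zeros, then $\langle a,b\rangle$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flag}]
Let $L$ be as in Lemma \ref{lemma:Hessian}. By Witt's theorem there is a hyperbolic basis $u_1,\dots,u_5$ with $L=\langle u_1,u_2\rangle$. For each $s\in\F_{p^2}$, the basis
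\[
(e_1,\dots,e_5)=(u_1+su_2,\ u_2,\ u_3,\ u_4-\bar su_5,\ u_5)
\]
is hyperbolic. It satisfies the first condition of the proposition, because $L$ is good.

For the second condition, we work in the two-dimensional quotient $B=E^\vee/\mu(\Sym^2L)$ and consider
\[
\Delta(s,t)=\mu\big((u_1+su_2)u_3\big)\wedge\mu\big((u_1+su_2)(u_4-tu_5)\big)\in\Lambda^2B .
\]
This polynomial is nonzero. Indeed, take $s\in k$ such that $a=u_1+su_2$ has $\He(a)\neq0$. Then $\mu_a$ induces a surjection $E/L\to B$, under which $u_3$ has nonzero image because $L$ is good. So the image of $u_4$ or of $u_5$ is independent of that of $u_3$.

The degrees of $\Delta$ in $s$ and $t$ are at most $2$ and $1$. Hence $\Delta(s,s^p)$ is a nonzero polynomial of degree at most $p+2<p^2$, and some $s\in\F_{p^2}$ is not a root of it.
\end{proof}

\section{Deformation}\label{sect:deform}

Let $f\in U$ be superspecial. The operator $-\Fr^2/p$ is a $\sigma^2$-linear bijection of $M$, so its fixed vectors form a $W(\F_{p^2})$-structure $M_0\subset M$. On $M_0$ we have $\Fr=-\Ve$, and therefore $\langle x,\Fr y\rangle=\langle y,\Fr x\rangle^\sigma$. Thus
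\[
E_0=M_0/\Ve M_0,\qquad h(x,y)=\langle x,\Fr y\rangle\bmod p
\]
define an $\F_{p^2}$-structure on $E$ and a nondegenerate hermitian form on it.

\begin{lemma}\label{lemma:lift}
Every hyperbolic basis of $E_0$ lifts to $e_1,\dots,e_5\in M_0$ such that the $e_i$ and the vectors $e_i'=\Fr e_{6-i}$ form a symplectic basis of $M$.
\end{lemma}

\begin{proof}
The ring $\sO=W(\F_{p^2})[\Fr]$, with $\Fr^2=-p$, is the maximal order of the quaternion division algebra over $\Q_p$. Any lift of the given basis is an $\sO$-basis of $M_0$. The formula
\[
(x,y)=\langle x,\Fr y\rangle-\langle x,y\rangle\Fr
\]
defines a hermitian form on the $\sO$-module $M_0$. Its Gram matrix $\Gamma$ is congruent modulo $\Fr$ to the antidiagonal permutation matrix $J$. As $p$ is odd, the binomial series defines a matrix $P=(\Gamma J)^{-1/2}\equiv1\bmod\Fr$, and $P\Gamma P^*=J$. After changing the lift by $P$, we have $\langle e_i,e_j\rangle=0$ and $\langle e_i,e'_j\rangle=\delta_{ij}$. The equalities $\langle e_i',e_j'\rangle=0$ follow.
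\end{proof}

\begin{prop}\label{prop:component}
The point $f$ lies on an irreducible component $Z$ of $U_\sss$ which has codimension $9$ in $U$, and whose general member has $a$-number $1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma:lift} to the basis given by Proposition \ref{prop:flag}. By the theory of displays (\cite{Norman}, \cite[\S1]{Oort}, \cite[\S2.2]{Zink}), we have $D=\Spec k[[t_{ij}]]$ with $t_{ij}=t_{ji}$, and the universal deformation is
\begin{equation}\label{eqn:display}
\Fr e_j=e'_{6-j}+\sum_i[t_{i,6-j}]\,e_i,\qquad \Ve^{-1}e'_{6-j}=-e_j .
\end{equation}
Here brackets denote Teichm\"uller lifts. Up to a global sign, the tangent vector $(t_{ij})$ corresponds to $\sum t_{ij}e_ie_j\in\Sym^2E$. The matrix of $\Fr$ on the Lie algebra is $(t_{i,6-j})$, so the $a$-number at a point of $D$ is the corank of $(t_{ij})$.

Let $S\subset D$ be defined by the nine equations
\[
t_{ij}=0\qquad(i\leq j,\ \ i+j\geq6).
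\]
On $S$, the sum in \eqref{eqn:display} involves only indices $i<j$. At any geometric point of $S$, the span of the $e_j$ and $e'_{6-j}$ with $j\leq r$ is therefore stable under $\Fr$, for each $r$. The successive quotients are given by $\Fr e=e'$, $\Fr e'=-pe$, and have slope $1/2$. Hence $S\subset D_\sss$. Moreover, the $a$-number is $1$ at the points of $S$ where $t_{14}t_{23}\neq0$, because the upper left $4\times4$ minor of $(t_{ij})$ is $t_{14}^2t_{23}^2$.

The tangent space of $S$ is
\[
T=\langle e_1^2,\ e_1e_2,\ e_2^2,\ e_1e_3,\ e_2e_3,\ e_1e_4\rangle .
\]
By Proposition \ref{prop:flag}, we have $\mu(T)=E^\vee$, and $T\cap\ker\mu$ is a line on which neither $t_{14}$ nor $t_{23}$ vanishes. By Lemma \ref{lemma:differential}, the first fact says that $\rho$ is transverse to $S$. Thus $\rho^{-1}(S)$ is regular and irreducible, of codimension $9$ in $\widehat U$. The second fact shows that $t_{14}$ and $t_{23}$ have nonzero differentials on $\rho^{-1}(S)$. Its generic point $\eta$ therefore has $a$-number $1$.

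We next check that $\rho^{-1}(S)$ is a component of $\rho^{-1}(D_\sss)$. By Lemma \ref{lemma:lift}, all superspecial principally quasi-polarized Dieudonn\'e modules of rank $10$ are isomorphic. So by the Serre--Tate theorem, $D$ is the spectrum of the completed local ring of $\mathcal A_5$, with level three structure, at the fifth power of a supersingular elliptic curve. By Theorem \ref{thm:Oort}, the supersingular locus of $\mathcal A_5$ has dimension $6$, and is smooth on the open set where the $a$-number is $1$. Completion is a regular morphism, so $D_\sss$ has dimension at most $6$ and is regular at $\rho(\eta)$. Only one of its components passes through $\rho(\eta)$, and since $\dim S=6$, that component is $S$. Hence $\rho^{-1}(D_\sss)$ coincides with $\rho^{-1}(S)$ near $\eta$.

Finally, $\widehat U\to U$ is flat, and the preimage of $U_\sss$ is $\rho^{-1}(D_\sss)$. The image of $\eta$ is thus the generic point of a component $Z$ with the stated properties.
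\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}$(ii)$]
Choose a closed point $f_1\in Z$ which has $a$-number $1$ and lies on no other component of $U_\sss$. We now take $\rho:\widehat U\to D$ to be the period map at $f_1$. Then $\rho^{-1}(D_\sss)$ has codimension $9$. By Theorem \ref{thm:Oort}$(ii)$, $D_\xi$ is defined in $D$ by $c(\xi)$ equations, and $D_\sss$ is defined in $D_\xi$ by $9-c(\xi)$ equations.

Since $Z\subset U_\xi$, some irreducible component $Y$ of $U_\xi$ contains $Z$. Let $\widehat Y$ be a component of the preimage of any such $Y$ in $\widehat U$. It is a component of $\rho^{-1}(D_\xi)$, so its codimension is at most $c(\xi)$. On the other hand, $9-c(\xi)$ further equations cut out of $\widehat Y$ a nonempty set of codimension at least $9$. It follows that $\widehat Y$, and hence $Y$, has codimension exactly $c(\xi)$.

Let $\xi'$ be the polygon of the general member of $Y$. Then $Y$ is also a component of $U_{\xi'}$ containing $Z$, so $c(\xi')=c(\xi)$ by what we have just proved. As $\xi'$ lies on or above $\xi$, we get $\xi'=\xi$. The general $a$-number on $Y$ is at most $1$ by semicontinuity.

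Lastly, $\dim U=35$, and the connected group $\GL(E)$ preserves $Y$ and acts with finite stabilizers. The image of $Y$ in the moduli space has dimension $10-c(\xi)$.
\end{proof}

\begin{rmks}
We add two comments on the strata.
\begin{itemize}
\item All specializations occur. If $\xi'$ lies above $\xi$, choose a component $Y'\supset Z$ of $U_{\xi'}$ and then a component $Y\supset Y'$ of $U_\xi$. By the proof above, $Y$ is an irreducible family of smooth cubics with general polygon $\xi$, and some of its members have polygon $\xi'$.
\item Not every component has the dimension given in the table. For $p\equiv2\bmod3$, the cyclic cubic threefolds fill an open subset of a unitary Shimura variety \cite{Achter} whose supersingular locus has pure dimension two \cite{VW}. The Fermat cubic thus lies on a two-dimensional supersingular family, as well as on the one-dimensional component found above.
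\end{itemize}
\end{rmks}

\section{Characteristic two}\label{sect:two}

Let $p=2$. We prove Theorem \ref{thm:two} by showing that if a smooth cubic threefold $X$ has no slope $0$, then all its slopes are at least $1/4$.

We use the following case of a congruence of Adolphson and Sperber \cite[Theorem 1.4]{AS}. Write $f=\sum_m\lambda_m\,m$ as a combination of monomials in $x_1,\dots,x_5$, with coefficients in $\F_q$, where $q=2^r$. Let
\[
A_{ij}=\sum\lambda_m\lambda_{m'},
\]
the sum being over the unordered pairs of distinct monomials with $mm'=x_i^2\prod_{l\neq j}x_l$. Then
\[
\det\big(1-z\,\mathrm{Frob}_q\mid H^3(X)(1)\big)\equiv\det\big(1-zA^{(2^{r-1})}\cdots A^{(2)}A\big)\pmod 2,
\]
where $A^{(n)}$ is obtained by raising the entries of $A$ to the power $n$. So the slope $0$ occurs whenever this product of matrices has a nonzero eigenvalue.

\begin{lemma}\label{lemma:weights}
If $X$ has no slope $0$, then in suitable coordinates
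\[
f=\epsilon\,x_1x_2x_3+\sum_{i,j}b_{ij}x_i^2x_j ,
\]
and there are weights $w_1,\dots,w_5\in[0,1]$ such that:
\begin{itemize}
\item $w_1+\dots+w_5\geq9/4$;
\item $w_i+w_j\leq1$ whenever $b_{ij}\neq0$;
\item $w_1+w_2+w_3\leq1$ if $\epsilon\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
The quotient of $\Sym^3E^\vee$ by the span of the $x_i^2x_j$ is $\Lambda^3E^\vee$, which is $\Lambda^2E$ up to a twist. It has three orbits under $\GL(E)$. We may thus assume that the squarefree part of $f$ is $0$, $x_1x_2x_3$ or $x_1(x_2x_3+x_4x_5)$. Note that every pair contributing to $A_{ij}$ contains a squarefree monomial, since its product has four odd exponents.

If the squarefree part is $0$, take all $w_i=1/2$. If it is $x_1(x_2x_3+x_4x_5)$, then $A_{11}=1$ and $A_{i1}=0$ for $i\neq1$, so the slope $0$ occurs.

Suppose that it is $x_1x_2x_3$. The first three columns of $A$ vanish, and $A_{i4}=b_{i5}$, $A_{i5}=b_{i4}$. Consider the binary cubic $f(0,0,0,x_4,x_5)$. If it has a simple root, we can change $x_4,x_5$ so that $b_{44}=0$ and $b_{45}\neq0$. Then $A_{44}$ is the only nonzero entry of the fourth row, and the slope $0$ occurs.

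So the binary cubic is zero or a cube, and we may assume that it is a multiple of $x_4^3$. The terms of $f$ involving $x_5$ are then $x_5^2l+x_5l'^2$, for linear forms $l,l'$ in $x_1,x_2,x_3$. A linear change of these three variables preserves the shape of $f$, and lets us assume that $l,l'\in\langle x_1,x_2\rangle$. We take $w=(1/4,1/4,1/2,1/2,3/4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Assume that $X$ has no slope $0$, and let $\F_q$, with $q=2^r$, contain the coefficients in Lemma \ref{lemma:weights}. We apply the covering argument of Moreno and Moreno \cite{MM}.

Choose a basis of $\F_q$ over $\F_2$. Each $x_i$ becomes $r$ binary variables, to which we give the weight $w_i$. Squaring is linear over $\F_2$. Hence, for $t\in\F_q$, the function $\Tr(tf)$ is a sum of monomials $m$ in the $5r$ binary variables, each of weight at most $1$. Regarding these variables as integers $0$ or $1$, we get
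\[
\sum_{x\in\F_q^5}(-1)^{\Tr(tf(x))}=\sum_x\prod_m\big(1-2m(x)\big)=\sum_I(-2)^{|I|}\,2^{n(I)} .
\]
Here $I$ runs through the sets of these monomials, and $n(I)$ is the number of variables occurring in no member of $I$. Adding up the weights of all the variables gives $|I|+n(I)\geq9r/4$.

Let $N$ be the number of zeros of $f$ in $\F_q^5$. Summing over $t$, we find that $qN$ has $2$-adic valuation at least $9r/4$. Since
\[
N=q^4-q(q-1)\Tr\big(\mathrm{Frob}_q\mid H^3(X)(1)\big),
\]
the trace has valuation at least $r/4$. The same holds over every extension of $\F_q$, so every eigenvalue of $\mathrm{Frob}_q$ has valuation at least $r/4$. All the slopes of $X$ are therefore at least $1/4$, which excludes $1/5$.
\end{proof}

\end{document}
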